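\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Ket}[1]{\|#1\rangle\rangle}
\newcommand{\Bra}[1]{\langle\langle #1\|}
\newcommand{\fel}{\tfrac12}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
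\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title[Quantum Wasserstein isometries for irreducible costs]{Quantum Wasserstein isometries for irreducible costs in every finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isometries of the De Palma--Trevisan quadratic Wasserstein distance, and of the associated divergence, for every irreducible family of observables on a finite-dimensional Hilbert space. Each isometry agrees on the faithful states with a unitary or anti-unitary conjugation that preserves the cost. On singular states it can deviate from this conjugation only within the classes of an equivalence relation, which we describe algebraically. The rigidity on faithful states fails for every reducible family. Complete descriptions for irreducible families were previously available for isotropic costs. In dimension two, our result proves the conjecture of Geh\'er, Pitrik, Titkos and Virosztek on the ``clock and shift'' cost and answers questions of Simon and Virosztek.
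\end{abstract}

\maketitle

\section{Introduction}

Optimal transport turns the probability measures on a metric space into a metric space in their own right: the squared quadratic Wasserstein distance of two measures is the least mean squared displacement over all their couplings \cite{Villani}. The symmetries of this geometry can be subtle. Kloeckner \cite{Kloeckner} found isometries of the quadratic Wasserstein space over $\R^n$ that are not induced by maps of $\R^n$. Geh\'er, Titkos and Virosztek \cite{GTV1,GTV2} went on to treat all exponents and all separable real Hilbert spaces.

Several inequivalent quantum versions of the theory exist, see for instance \cite{BV,CM,GMP,FECZ,Duvenhage}. We work with that of De Palma and Trevisan \cite{DPT}, in which a finite family $\cA$ of observables determines a quadratic cost and a distance $D$ between states. Since $D(\rho,\rho)$ is usually positive, they also proposed a corrected quantity $d$, now called the quantum Wasserstein divergence \cite{DPT2,BPTV}. Wirth \cite{Wirth} proved that $d$ satisfies the triangle inequality.

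The study of the isometries of $D$ was begun by Geh\'er, Pitrik, Titkos and Virosztek \cite{GPTV}. For the qubit cost generated by the three Pauli matrices, they showed that the isometries are the Wigner symmetries, that is, the unitary and anti-unitary conjugations. For the ``clock and shift'' cost generated by $\sigma_1$ and $\sigma_3$, they placed the isometry semigroup between two explicit semigroups, and conjectured from numerical experiments that it is the smaller one. Simon and Virosztek \cite{SV} described the isometries of $D$ for a single Pauli matrix. They also described those isometries of $d$ for the three Pauli matrices that send pure states to pure states, and they asked about the isometries of $d$ for one and for two Pauli matrices. Bunth, Szab\'o and Virosztek \cite{BSV} extended the Wigner-type theorem for $D$ to the symmetric cost on any number of qubits. The most general result known to us is due to Bunth \cite{Bunth}: in any finite dimension, the isometries of $D$ form the full group of Wigner symmetries exactly when the cost is nonzero and isotropic, a condition that singles out one cost up to scaling. According to the introduction of \cite{Bunth}, costs generated by a single observable have also been studied in higher dimensions.

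In this paper we assume only that $\cA$ is \emph{irreducible}, meaning that the operators commuting with all its members are scalar. A generic pair of observables already has this property. Theorem \ref{thm:main} describes all isometries of $D$ and of $d$ for such a family. Each of them agrees with a cost-preserving Wigner symmetry on the faithful states, and on the remaining states up to the relation $d(\rho,\omega)=0$. Theorem \ref{thm:twins} identifies this relation. Corollary \ref{cor:sharp} shows that irreducibility is necessary for the rigidity on faithful states; we do not classify the isometries of reducible families in dimensions above two. Theorem \ref{thm:qubit} specializes the result to qubits, and contains the conjecture of \cite{GPTV}.

The proofs in \cite{GPTV,SV,BSV} start from pairs of states realizing the diameter and proceed through the pure states. For a general cost, different pure states can be indistinguishable, so we start at the maximally mixed state instead. Near a faithful state, $d$ grows linearly along the unitary orbit, but like a square root when the spectrum changes. Isometries therefore permute the unitary orbits near the maximally mixed state. A blow-up at that state produces a Wigner symmetry, and convexity carries the information from there to the whole state space.

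\section{Basic notions, notation}

Let $\cH=\C^n$ with $n\geq2$. The space $\cL(\cH)$ of operators carries the inner product $\inner{X}{Y}=\tr X^*Y$ and the corresponding norm $\norm{\cdot}$. Adjoints and norms of linear maps on $\cL(\cH)$ refer to this inner product. We write $\cS$ for the set of states, $\cS^\circ$ for the faithful (invertible) ones, and $\tau=I/n$. Pure states are rank-one projections. For $\rho\in\cS$, let $P_\rho$ be its support projection, $\lambda(\rho)\in\R^n$ its decreasingly ordered eigenvalues, and $\cO(\rho)$ its orbit under unitary conjugations. Complex powers of $\rho$ are taken on the support and vanish on the kernel. The real space of traceless self-adjoint operators is $\cV$.

Fix self-adjoint operators $\cA=(A_1,\dots,A_K)$. Following \cite{DPT}, the cost operator and the set of couplings are
$$
C=\sum_{j=1}^K\left(A_j\otimes I-I\otimes A_j^T\right)^2,
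$$
$$
\cC(\rho,\omega)=\left\{\Pi\geq0 \text{ on } \cH\otimes\cH^* \,:\, \tr_{\cH^*}\Pi=\omega,\ \tr_{\cH}\Pi=\rho^T\right\}.
$$
Adding scalars to the $A_j$ does not change $C$, so \emph{we assume that every $A_j$ is traceless}. The distance $D$, the squared self-distance $E$, and the divergence $d$ are given by
$$
D^2(\rho,\omega)=\min_{\Pi\in\cC(\rho,\omega)}\tr\Pi C,\qquad E(\rho)=D^2(\rho,\rho),
$$
$$
d^2(\rho,\omega)=D^2(\rho,\omega)-\fel E(\rho)-\fel E(\omega).
$$
The function $D^2$ is jointly convex, because a convex combination of couplings is a coupling of the corresponding convex combinations of states.

Let $\Ket{T}\in\cH\otimes\cH^*$ be the vector corresponding to $T\in\cL(\cH)$, and put
$$
Q=\sum_jA_j^2,\qquad \cE(T)=\Bra{T}C\Ket{T}=\sum_j\norm{[A_j,T]}^2 .
$$
The couplings of $\rho$ and $\omega$ are the finite sums $\Pi=\sum_k\Ket{T_k}\Bra{T_k}$ with
\be\label{eq:kraus}
\sum_kT_kT_k^*=\omega,\qquad\sum_kT_k^*T_k=\rho,
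\ee
and the cost of such a coupling is
\be\label{eq:cost}
\sum_k\cE(T_k)=\tr\rho Q+\tr\omega Q-2\sum_{j,k}\tr T_k^*A_jT_kA_j .
\ee
By \cite[Corollary 1]{DPT},
\be\label{eq:self}
E(\rho)=\cE(\sqrt\rho)=2\tr\rho Q-2\sum_j\norm{\rho^{1/4}A_j\rho^{1/4}}^2 .
\ee
In particular, $E$ is continuous on $\cS$ and smooth on $\cS^\circ$, and $E(\tau+X)=O(\norm{X}^2)$. If $\psi$ is pure, the product coupling is the only one, so
\be\label{eq:pure}
D^2(\psi,\rho)=\tr\psi Q+\tr\rho B_\psi,\qquad B_\psi:=Q-2\sum_j(\tr\psi A_j)A_j .
\ee

The family $\cA$ is \emph{irreducible} if only scalars commute with all the $A_j$. Equivalently, $I$ and the $A_j$ generate the algebra $\cL(\cH)$. Equivalently again, $\cE$ is positive definite on the traceless operators.

\begin{definition}
A \emph{$D$-isometry} is a map $\Phi:\cS\to\cS$ with $D(\Phi(\rho),\Phi(\omega))=D(\rho,\omega)$ for all $\rho,\omega\in\cS$, and a \emph{$d$-isometry} is defined likewise. States $\rho$ and $\omega$ are \emph{twins}, written $\rho\sim\omega$, if $d(\rho,\omega)=0$.
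\end{definition}

Isometries are not assumed to be continuous, injective or surjective. By the definition of $d$, the $D$-isometries are precisely the $d$-isometries that preserve $E$.

\section{The divergence near faithful states}

We first rewrite $d$ in terms of contractions. This is the Kubo--Martin--Schwinger form of the cost used in \cite{DPT,Wirth}. Lemma \ref{lem:form} and the triangle inequality in Lemma \ref{lem:metric} are known from these papers; short finite-dimensional proofs are included for convenience.

Let $\cT(\rho,\omega)$ be the set of completely positive maps $\Gamma(X)=\sum_kM_kXM_k^*$ such that $M_k=P_\omega M_kP_\rho$ and
$$
\Gamma(\sqrt\rho)=\sqrt\omega,\qquad\Gamma^*(\sqrt\omega)=\sqrt\rho .
$$
Whenever $\rho$ and $\omega$ are given, we abbreviate
$$
x_j=\rho^{1/4}A_j\rho^{1/4},\qquad y_j=\omega^{1/4}A_j\omega^{1/4}.
$$

\begin{lemma}\label{lem:form}
Every $\Gamma\in\cT(\rho,\omega)$ is a contraction, and
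\be\label{eq:form}
d^2(\rho,\omega)=\min_{\Gamma\in\cT(\rho,\omega)}\sum_j\left(\norm{y_j-\Gamma x_j}^2+\norm{x_j}^2-\norm{\Gamma x_j}^2\right).
\ee
\end{lemma}

\begin{proof}
The map $\Gamma^*\Gamma$ preserves positivity and fixes $\sqrt\rho$. A self-adjoint $X=P_\rho XP_\rho$ lies between two multiples of $\sqrt\rho$, so the sequence $(\Gamma^*\Gamma)^mX$ is bounded. Thus the self-adjoint map $\Gamma^*\Gamma$ has spectral radius at most $1$, and $\norm{\Gamma}\leq1$.

The substitution $T_k=\omega^{1/4}M_k\rho^{1/4}$ turns \eqref{eq:kraus} into the conditions defining $\cT(\rho,\omega)$, and gives $\sum_k\tr T_k^*A_jT_kA_j=\inner{y_j}{\Gamma x_j}$. By \eqref{eq:cost} and \eqref{eq:self}, $d^2(\rho,\omega)$ is the minimum of $\sum_j(\norm{x_j}^2+\norm{y_j}^2-2\inner{y_j}{\Gamma x_j})$, which is \eqref{eq:form}.
\end{proof}

We record two consequences. If $\rho\sim\omega$, an optimal $\Gamma$ satisfies $\Gamma x_j=y_j$ and $\norm{\Gamma x_j}=\norm{x_j}$. Since it is a contraction,
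\be\label{eq:twin}
\Gamma x_j=y_j,\qquad\Gamma^*y_j=x_j,\qquad\norm{x_j}=\norm{y_j},\qquad\tr\rho A_j=\tr\omega A_j,
\ee
where the last identity is obtained by pairing the first with $\sqrt\omega$. Next, for a unitary $U$ the choice $\Gamma(X)=UP_\rho XP_\rho U^*$ gives
\be\label{eq:ell}
d(\rho,U\rho U^*)\leq\ell_\rho(U):=\Big(\sum_j\norm{\rho^{1/4}(U^*A_jU-A_j)\rho^{1/4}}^2\Big)^{1/2}.
\ee
Note that $\ell_\rho(U)=O(\norm{U-I})$, uniformly in $\rho$.

\begin{lemma}\label{lem:metric}
The divergence $d$ is a continuous pseudometric on $\cS$.
\end{lemma}

\begin{proof}
Symmetry follows on replacing $\Gamma$ by $\Gamma^*$. Let $\Gamma_1$ and $\Gamma_2$ be optimal for $(\rho,\omega)$ and $(\omega,\chi)$. Put $x=(x_j)_j$, $y=(y_j)_j$ and $z=(\chi^{1/4}A_j\chi^{1/4})_j$, and consider the following three points of $\cL(\cH)^K\oplus\R^2$:
$$
\Big(\Gamma_1x,\sqrt{\norm{x}^2-\norm{\Gamma_1x}^2},0\Big),\qquad(y,0,0),\qquad\Big(\Gamma_2^*z,0,\sqrt{\norm{z}^2-\norm{\Gamma_2^*z}^2}\Big).
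$$
The middle point is at distances $d(\rho,\omega)$ and $d(\omega,\chi)$ from the other two. Their squared distance from each other is $\norm{x}^2+\norm{z}^2-2\inner{z}{\Gamma_2\Gamma_1x}$. This is at least $d^2(\rho,\chi)$, because $\Gamma_2\Gamma_1\in\cT(\rho,\chi)$. The triangle inequality follows.

For continuity it is now enough to show that $d(\rho,\omega)\to0$ as $\omega\to\rho$. Put $\eta=\norm{\rho-\omega}>0$ and $T=\omega^{1/2}(\rho+\eta I)^{-1/2}\rho^{1/2}$. Then $TT^*\leq\omega$, and $T^*T\leq\rho$ since $\omega\leq\rho+\eta I$. Moreover $T\to\sqrt\rho$, so $\kappa:=1-\norm{T}^2\to0$. The operator
$$
\Ket{T}\Bra{T}+\kappa^{-1}(\omega-TT^*)\otimes(\rho-T^*T)^T
$$
is a coupling, where the second term is omitted if $\kappa=0$. Its cost tends to $E(\rho)$, and hence $d(\rho,\omega)\to0$.
\end{proof}

The next lemma is a version of the classical arguments on multiplicative domains \cite{Choi} and sufficient subalgebras \cite{Petz}.

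\begin{lemma}\label{lem:algebra}
For $\Gamma\in\cT(\rho,\omega)$, let $\cG_\Gamma$ be the set of pairs $(X,Y)$ with $X=P_\rho XP_\rho$, $Y=P_\omega YP_\omega$ and
$$
\Gamma(\rho^{1/4}X\rho^{1/4})=\omega^{1/4}Y\omega^{1/4},\qquad\Gamma^*(\omega^{1/4}Y\omega^{1/4})=\rho^{1/4}X\rho^{1/4}.
$$
Then $\cG_\Gamma$ is a $*$-algebra with unit $(P_\rho,P_\omega)$. If $(X,Y)\in\cG_\Gamma$, then $\tr\rho X=\tr\omega Y$ and $(\rho^{it}X\rho^{-it},\omega^{it}Y\omega^{-it})\in\cG_\Gamma$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Put $V_k=\omega^{-1/4}M_k\rho^{1/4}$ and $V_k'=\rho^{-1/2}V_k^*\omega^{1/2}$. The maps $\alpha(X)=\sum_kV_kXV_k^*$ and $\beta(Y)=\sum_kV_k'Y(V_k')^*$ between the two corner algebras are unital. They satisfy $\tr\omega\alpha(X)=\tr\rho X$ and $\tr\rho\beta(Y)=\tr\omega Y$. The set $\cG_\Gamma$ is defined by $\alpha(X)=Y$ and $\beta(Y)=X$, so it is a $*$-closed subspace on which $\tr\rho X=\tr\omega Y$.

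For a self-adjoint pair $(X,Y)\in\cG_\Gamma$ we have
$$
\sum_k(V_kX-YV_k)(V_kX-YV_k)^*=\alpha(X^2)-Y^2.
$$
The expectation of this operator in $\omega$ is $\tr\rho X^2-\tr\omega Y^2$. The same computation for $\beta$ gives the opposite number. Both numbers are nonnegative, so both vanish, and
\be\label{eq:intertwine}
V_kX=YV_k,\qquad V_k'Y=XV_k'\qquad\text{for all }k.
\ee
By linearity \eqref{eq:intertwine} holds on all of $\cG_\Gamma$. Conversely, \eqref{eq:intertwine} implies $\alpha(X)=Y$ and $\beta(Y)=X$. Hence $\cG_\Gamma$ is an algebra.

Apply \eqref{eq:intertwine} to $(X^*,Y^*)$, take adjoints, and insert the definition of $V_k'$. The two resulting identities say that $(\rho^{-1/2}X\rho^{1/2},\omega^{-1/2}Y\omega^{1/2})$ satisfies \eqref{eq:intertwine}. So $\cG_\Gamma$ is invariant under this transformation of pairs. The transformation is diagonalizable with positive eigenvalues, so $\cG_\Gamma$ is invariant under all its complex powers.
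\end{proof}

The following estimate is the basis of the paper. It says that an optimal transport of cost $\delta^2$ is within $O(\delta^2)$, and not merely $O(\delta)$, of a unitary conjugation.

\begin{lemma}\label{lem:key}
Let $\cA$ be irreducible and let $\cK\subset\cS^\circ$ be compact. There is a constant $c$ such that for all $\rho\in\cK$ and $\omega\in\cS$, with $\delta=d(\rho,\omega)$, some unitary $U$ satisfies
$$
\norm{\omega-U\rho U^*}\leq c\delta^2,\qquad\ell_\rho(U)\leq\delta+c\delta^2,\qquad\norm{U-I}\leq c\delta.
$$
Consequently, with a possibly larger $c$,
\be\label{eq:lower}
\norm{\rho-\omega}\leq c\,d(\rho,\omega),\qquad\norm{\lambda(\rho)-\lambda(\omega)}\leq c\,d^2(\rho,\omega).
\ee
\end{lemma}

\begin{proof}
All implied constants depend only on $\cA$ and $\cK$. Note that $\delta$ is bounded. We first claim that
\be\label{eq:gap}
\norm{\id-\Psi}\leq c\sum_j\inner{x_j}{(\id-\Psi)x_j}
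\ee
for all $\rho\in\cK$ and all self-adjoint $\Psi\in\cT(\rho,\rho)$. Otherwise there are $\rho_m\to\rho\in\cK$ and self-adjoint $\Psi_m\in\cT(\rho_m,\rho_m)$ such that $G_m=(\id-\Psi_m)/\norm{\id-\Psi_m}$ converges to a map $G$ with $\sum_j\inner{x_j}{Gx_j}=0$. Each $\Psi_m$ is a contraction, so $G$ is positive semidefinite and $Gx_j=0$. Also $G\sqrt\rho=0$ and $\norm{G}=1$. Each $e^{-G_m}$ is a positive multiple of the exponential of a completely positive map. Hence $e^{-G}$ is completely positive and belongs to $\cT(\rho,\rho)$. The algebra $\cG_{e^{-G}}$ contains the pairs $(A_j,A_j)$, so by irreducibility it contains every pair $(X,X)$. This means that $e^{-G}=\id$, contradicting $\norm{G}=1$.

Now let $\Gamma$ be optimal in \eqref{eq:form}. By \eqref{eq:gap}, $\varepsilon:=\norm{\id-\Gamma^*\Gamma}=O(\delta^2)$. Choose mutually orthogonal Kraus operators $M_k$ of $\Gamma$ so that the numbers $\kappa_k=\norm{M_k}^2$ decrease. Then
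$$
\sum_k\kappa_k=\inner{I}{\Gamma I}\leq n,\qquad\sum_k\kappa_k^2=\sum_{k,l}|\tr M_k^*M_l|^2\geq n^2(1-\varepsilon),
$$
because the double sum is the trace of the map $\Gamma^*\Gamma$ on the $n^2$-dimensional space $\cL(\cH)$. Therefore $\kappa_1\geq n(1-\varepsilon)$ and $\sum_{k\geq2}\kappa_k\leq n\varepsilon$. It follows that $\Gamma=M_1(\cdot)M_1^*+O(\varepsilon)$, and hence
$$
|M_1|^4=\Gamma^*\Gamma(I)+O(\varepsilon)=I+O(\varepsilon).
$$
Thus $|M_1|=I+O(\varepsilon)$. The polar decomposition of $M_1$ provides a unitary $U$ with $\Gamma=U(\cdot)U^*+O(\delta^2)$.

In particular $\sqrt\omega=U\sqrt\rho\,U^*+O(\delta^2)$, and squaring gives the first assertion. We also get $\omega^{1/4}=U\rho^{1/4}U^*+O(\delta^2)$, since $\|\sqrt{X}-\sqrt{Y}\|\leq b^{-1/2}\norm{X-Y}$ for $X\geq0$ and $Y\geq bI>0$. Hence
$$
y_j-\Gamma x_j=U\rho^{1/4}(U^*A_jU-A_j)\rho^{1/4}U^*+O(\delta^2),
$$
and \eqref{eq:form} yields $\ell_\rho(U)\leq\delta+O(\delta^2)$. Since $\rho$ is bounded below on $\cK$, we get $\cE(U)=O(\ell_\rho(U)^2)=O(\delta^2)$. By irreducibility $U$ is within $O(\delta)$ of a scalar. After multiplying $U$ by a phase, $\norm{U-I}=O(\delta)$. Finally, \eqref{eq:lower} follows from the first and third assertions and the Lipschitz continuity of $\lambda(\cdot)$.
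\end{proof}

Let $\cF$ be the compact connected manifold of ordered $n$-tuples $\bP=(P_1,\dots,P_n)$ of mutually orthogonal pure states. For $\lambda\in\R^n$ write $\lambda\cdot\bP=\sum_i\lambda_iP_i$. The tangent vectors at $\bP$ are $i[H,\bP]=(i[H,P_1],\dots,i[H,P_n])$ with $H$ self-adjoint, and $H$ is determined modulo the real span of $\bP$. For a strictly positive probability vector $\lambda$ and $\rho=\lambda\cdot\bP$, set
$$
q_\rho(H)=\sum_j\norm{\rho^{1/4}[H,A_j]\rho^{1/4}}^2,\qquad m_\lambda(i[H,\bP])=\min_{H'\in H+\spn\bP}q_\rho(H').
$$
If $\cA$ is irreducible, $q_\rho$ is positive definite modulo scalars. So $m_\lambda$ is a Riemannian metric on $\cF$, and it depends smoothly on $\lambda$, also where entries of $\lambda$ coincide. Let $r_\lambda$ be its distance function.

\begin{lemma}\label{lem:riem}
Let $\cA$ be irreducible, and fix a probability vector $\lambda$ with distinct positive entries. Then, uniformly in $\bP,\bP'\in\cF$,
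$$
d(\lambda\cdot\bP,\lambda\cdot\bP')=r+O(r^2),\qquad\text{where } r=r_\lambda(\bP,\bP').
$$
In particular, a curve in the orbit $\{\lambda\cdot\bP:\bP\in\cF\}$ has the same length for $d$ and for $r_\lambda$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Put $\rho=\lambda\cdot\bP$ and $\delta=d(\rho,\lambda\cdot\bP')$. For small self-adjoint $H$, uniformly in $\bP$,
$$
\ell_\rho(e^{iH})=q_\rho(H)^{1/2}+O(\norm{H}^2),\qquad r_\lambda(\bP,e^{iH}\bP e^{-iH})=m_\lambda(i[H,\bP])^{1/2}+O(\norm{H}^2).
$$
By the inverse function theorem, $\bP'=e^{iH}\bP e^{-iH}$ for some $H\in\cV$ that is $q_\rho$-orthogonal to $\spn\bP$ and has $\norm{H}=O(r)$. For this $H$ we have $q_\rho(H)=m_\lambda(i[H,\bP])$, so \eqref{eq:ell} gives $\delta\leq r+O(r^2)$.

Conversely, take $U=e^{iH}$ from Lemma \ref{lem:key}, with $\norm{H}=O(\delta)$, and put $\bP''=U\bP U^*$. Since $m_\lambda(i[H,\bP])\leq q_\rho(H)$,
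$$
r_\lambda(\bP,\bP'')\leq\ell_\rho(U)+O(\delta^2)\leq\delta+O(\delta^2).
$$
Moreover $\lambda\cdot\bP''=\lambda\cdot\bP'+O(\delta^2)$. The map $\bP\mapsto\lambda\cdot\bP$ is a smooth embedding, so $r_\lambda(\bP',\bP'')=O(\delta^2)$. Hence $r\leq\delta+O(\delta^2)$.
\end{proof}

The last lemma of this section contains what we need from convexity.

\begin{lemma}\label{lem:convex}
For every compact convex $\cK\subset\cS^\circ$ there is a constant $c$ with the following property. Let $\emptyset\neq\Sigma\subseteq\cS$ and $u=\sup_{\omega\in\Sigma}d^2(\cdot,\omega)$. Then $u$ is $c$-Lipschitz on $\cK$ for the norm $\norm{\cdot}$. Moreover, if $\norm{Z}=1$, $s>0$ and $u(\rho)=u(\rho+sZ)$, then
\be\label{eq:convex}
u(\rho+tZ)\geq u(\rho)-c\,t(t-s)\qquad\text{for } t\notin(0,s),
\ee
provided that $\rho$, $\rho+sZ$ and $\rho+tZ$ lie in $\cK$.
\end{lemma}

\begin{proof}
The function $u+\fel E=\sup_{\omega\in\Sigma}(D^2(\cdot,\omega)-\fel E(\omega))$ is convex on $\cS$, and it is bounded independently of $\Sigma$. So it is Lipschitz on $\cK$ with a constant independent of $\Sigma$. As $E$ is smooth near $\cK$, the first claim follows. Also, for $c$ large enough, $t\mapsto u(\rho+tZ)+c\,t(t-s)$ is convex. It takes the value $u(\rho)$ at $0$ and at $s$, so it is at least $u(\rho)$ outside $(0,s)$.
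\end{proof}

\section{Irreducible costs: a Wigner-type result}

A \emph{Wigner symmetry} is a map $W(X)=UXU^*$ with $U$ unitary or anti-unitary. Let $\cW_\cA$ be the group of those Wigner symmetries for which $\cE(WX)=\cE(X)$ for all $X\in\cV$. The next lemma is the analogue of \cite[Lemma 1]{GPTV}; the description of a cost by the tensor $\sum_jA_j\otimes A_j^T$ is developed in \cite{Bunth}.

\begin{lemma}\label{lem:wigner}
Every $W\in\cW_\cA$ is a $D$-isometry. A Wigner symmetry $W$ belongs to $\cW_\cA$ if and only if $W(A_j)=\sum_kO_{jk}A_k$ for all $j$, with some $O\in\bO(K)$.
\end{lemma}

\begin{proof}
For self-adjoint $X$ and $Y$ we have $\cE(X\pm iY)=\cE(X)+\cE(Y)$, and $\cE$ does not change when a scalar is added. So $W\in\cW_\cA$ if and only if $\cE(UTU^*)=\cE(T)$ for all $T\in\cL(\cH)$. In that case $T_k\mapsto UT_kU^*$ is a cost-preserving bijection between the solutions of \eqref{eq:kraus} for $(\rho,\omega)$ and those for $(W\rho,W\omega)$.

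The condition also says that the families $(A_j)$ and $(WA_j)$ have the same cost operator. For traceless observables, $C=Q\otimes I+I\otimes Q^T-2\sum_jA_j\otimes A_j^T$ determines, and is determined by, the tensor $\sum_jA_j\otimes A_j$. Two $K$-tuples in the Euclidean space $\cV$ give the same tensor exactly when they are related by an orthogonal $K\times K$ matrix.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cA$ be an irreducible family of observables on $\C^n$, $n\geq2$, and let $\Phi:\cS\to\cS$ be any map.
\begin{enumerate}
\item[(a)] $\Phi$ is a $d$-isometry if and only if there is $W\in\cW_\cA$ such that $\Phi(\rho)\sim W(\rho)$ for all $\rho\in\cS$.
\item[(b)] $\Phi$ is a $D$-isometry if and only if there is $W\in\cW_\cA$ such that $\Phi(\rho)\sim W(\rho)$ and $\tr\Phi(\rho)Q=\tr W(\rho)Q$ for all $\rho\in\cS$.
\end{enumerate}
In both cases $W$ is unique, and $\Phi(\rho)=W(\rho)$ for every faithful state $\rho$.
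\end{theorem}

\begin{proof}
The condition in (a) is sufficient by Lemmas \ref{lem:metric} and \ref{lem:wigner}. By \eqref{eq:self} and \eqref{eq:twin}, twins $\rho\sim\omega$ satisfy $E(\rho)-E(\omega)=2\tr(\rho-\omega)Q$, so (b) follows from (a). By \eqref{eq:lower}, a faithful state has no twin other than itself, which gives the last sentence. It remains to prove the necessity in (a).

By Lemma \ref{lem:metric}, $\tS=\cS/\!\sim$ is a compact metric space with respect to $d$. A $d$-isometry induces a distance-preserving self-map of $\tS$, which is onto by compactness. Let $G$ be the isometry group of $\tS$. We must show that every element of $G$ is induced by some $W\in\cW_\cA$. By Lemma \ref{lem:metric} and \eqref{eq:lower}, we may regard $\cS^\circ$, with its usual topology, as a dense open subset of $\tS$.

\smallskip
\noindent\emph{Step 1: isometries fix $\tau$ and permute the nearby orbits.}
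By \eqref{eq:ell}, the curves $t\mapsto e^{itH}\rho e^{-itH}$ are $d$-Lipschitz for every state $\rho$. Conversely, let $\gamma:[0,1]\to\tS$ be a Lipschitz curve starting at a faithful state $\rho$. The set of $t$ with $\gamma(t)\in\cO(\rho)$ is closed. It is also open: near such a parameter, \eqref{eq:lower} gives $\norm{\lambda(\gamma(s))-\lambda(\gamma(t))}=O(|s-t|^2)$, so the spectrum is locally constant. Thus, for faithful $\rho$, the orbit $\cO(\rho)$ is exactly the set of points that can be joined to $\rho$ by a Lipschitz curve.

If $\rho\neq\tau$ and $A_j\neq0$, then $\tr(U\rho U^*A_j)$ is not constant in $U$, as both operators are non-scalar. By \eqref{eq:twin}, the image of $\cO(\rho)$ in $\tS$ is then not a single point. Hence $\tau$ is the only point of $\tS$ at which no non-constant Lipschitz curve starts, and every $g\in G$ fixes $\tau$.

Choose a $d$-ball $\cB$ about $\tau$ that consists of faithful states. It is $G$-invariant, and
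\be\label{eq:orbits}
g(\cO(\rho))=\cO(g\rho)\qquad(g\in G,\ \rho\in\cB).
\ee

\smallskip
\noindent\emph{Step 2: blow-up at $\tau$.}
The function $D^2$ is jointly convex and vanishes at $(\tau,\tau)$. So, as $\varepsilon\downarrow0$, the functions $\varepsilon^{-1}D^2(\tau+\varepsilon X,\tau+\varepsilon Y)$ converge to a sublinear function $h(X,Y)$, uniformly on bounded subsets of $\cV\times\cV$. Since $E(\tau+X)=O(\norm{X}^2)$, the limit is the same with $d^2$ in place of $D^2$, and $h(Y,Y)=0$ for all $Y$. Sublinearity then gives $h(X,Y)=h(X-Y,0)$. Put $N(X)=h(X,0)$, so that
\be\label{eq:norm}
d^2(\tau+\varepsilon X,\tau+\varepsilon Y)=\varepsilon N(X-Y)+o(\varepsilon)
\ee
uniformly on bounded sets. The function $N$ is even because $d$ is symmetric. By the second inequality in \eqref{eq:lower},
$$
\norm{\omega-\tau}\leq c\,d^2(\tau,\omega)\qquad(\omega\in\cS),
$$
so $N$ is a norm.

For $g\in G$ define $g_\varepsilon(X)=\varepsilon^{-1}(g(\tau+\varepsilon X)-\tau)$. On a bounded subset of $\cV$, and for small $\varepsilon$, these maps are well defined and uniformly bounded, by the last two displays. They preserve $N$-distances up to an error that tends to $0$ with $\varepsilon$, uniformly in $g$. By a diagonal argument, for any $g_k\in G$ and $\varepsilon_k\downarrow0$, a subsequence of $(g_k)_{\varepsilon_k}$ converges uniformly on bounded sets to an $N$-isometry $L:\cV\to\cV$ with $L0=0$. We call $L$ a \emph{blow-up} of $(g_k)$. It maps each compact $N$-ball about $0$ isometrically into itself, and hence onto itself. By the Mazur--Ulam theorem $L$ is linear, and it satisfies $|\det L|=1$.

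By \eqref{eq:orbits}, $L$ sends isospectral operators to isospectral operators. So $\tr(LX)^2$ and $\tr(LX)^3$ are unitarily invariant homogeneous polynomials on $\cV$. By the theory of symmetric polynomials, they are multiples of $\tr X^2$ and $\tr X^3$, respectively. The first fact and $|\det L|=1$ show that $L$ is orthogonal. We claim that
\be\label{eq:pmW}
L=\theta W|_{\cV}\quad\text{for a Wigner symmetry $W$ and a sign $\theta$, with $\theta=1$ if $n=2$.}
\ee
For $n=2$, every orthogonal map of $\cV\cong\R^3$ comes from a Wigner symmetry. For $n\geq3$, write $\tr(LX)^3=\theta\tr X^3$. Comparing maxima of absolute values on the unit sphere gives $\theta=\pm1$. Extend $W=\theta L$ linearly by $WI=I$. Then $W$ preserves $\tr XY$ and $\tr X^3$ on all self-adjoint operators. The pure states are characterized among these by $\tr X^2=\tr X^3=1$. So $W$ preserves pure states and transition probabilities, and Wigner's theorem gives \eqref{eq:pmW}.

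From now on fix $g\in G$ and a sequence $\varepsilon_k\downarrow0$ with $g_{\varepsilon_k}\to\theta W$.

\smallskip
\noindent\emph{Step 3: $W$ preserves the cost.}
Let $\bar\lambda=(1/n,\dots,1/n)$, take $\mu\in\R^n$ with distinct entries summing to $0$, and put $\lambda_k=\bar\lambda+\varepsilon_k\mu$. By \eqref{eq:orbits} and the convergence of $g_{\varepsilon_k}$, for large $k$ we can write
$$
g(\lambda_k\cdot\bP)=\lambda_k'\cdot f_k(\bP),\qquad\lambda_k'=\bar\lambda+\varepsilon_k\mu_k,\qquad\mu_k\to\theta\mu,
$$
where $f_k$ is a homeomorphism of $\cF$. Since $\mu_k\cdot f_k(\bP)\to\theta\mu\cdot W\bP$, we have $f_k(\bP)\to W\bP$.

The map $g$ preserves $d$-lengths of curves. By Lemma \ref{lem:riem}, $f_k$ is an isometry from $(\cF,r_{\lambda_k})$ onto $(\cF,r_{\lambda_k'})$. Both distances converge uniformly to $r_{\bar\lambda}$. Hence the diffeomorphism $\bP\mapsto W\bP$ preserves $r_{\bar\lambda}$, and therefore also $m_{\bar\lambda}$. Its differential sends $i[H,\bP]$ to $\pm i[WH,W\bP]$, and $q_\tau=\cE/n$. Thus
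\be\label{eq:min}
\min_{H'\in H+\spn\bP}\cE(H')=\min_{H'\in H+\spn\bP}\cE(WH')\qquad(H\in\cV,\ \bP\in\cF).
\ee
Given $H\in\cV$, the operator $\sum_j[A_j,[A_j,H]]$ is half the gradient of $\cE$ at $H$. It is traceless and self-adjoint, so it has zero diagonal in some orthonormal basis, for example in the Fourier transform of an eigenbasis. For the corresponding $\bP$, the minimum on the left of \eqref{eq:min} is attained at $H$. So $\cE(H)\leq\cE(WH)$ for every $H\in\cV$. These two quadratic forms on $\cV$ have the same trace, because $W$ is orthogonal. Hence they are equal, and $W\in\cW_\cA$.

By Lemma \ref{lem:wigner} we may replace $g$ by $W^{-1}g$. We then have $g_{\varepsilon_k}\to\theta\,\id$, and consequently $(g^{-1})_{\varepsilon_k}\to\theta\,\id$. It remains to show that $g$ is the identity.

\smallskip
\noindent\emph{Step 4: the sign $\theta$ is $1$.}
Suppose that $\theta=-1$, so that $n\geq3$. Take pure states $\psi,\psi'$ with $\tr\psi A_j\neq\tr\psi'A_j$ for some $j$. In the notation of \eqref{eq:pure},
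$$
\inner{\psi-\psi'}{B_\psi-B_{\psi'}}=-2\sum_j\big(\tr(\psi-\psi')A_j\big)^2\neq0.
$$
So we may assume that the traceless part $B$ of $B_\psi$ is nonzero. Let $\chi$ be a state whose class is mapped by $g$ to the class of $\psi$, and consider the convex function $v=D^2(\chi,\cdot)-D^2(\chi,\tau)$. For $\rho=\tau+X\in\cB$ and $g\rho=\tau+X'$, the isometry property and \eqref{eq:pure} give
$$
v(\rho)=d^2(\psi,g\rho)-d^2(\psi,\tau)+\fel E(\rho)=\inner{B}{X'}-\fel E(g\rho)+\fel E(\rho).
$$
By convexity and this same formula,
$$
v(\tau+X)\geq\lim_k\varepsilon_k^{-1}v(\tau+\varepsilon_kX)=-\inner{B}{X}.
$$
Thus $2\inner{B}{X+X'}\geq E(g\rho)-E(\rho)$. Applying the same argument to $g^{-1}$ at the point $g\rho$, we obtain
\be\label{eq:sign}
2\inner{B}{X+X'}\geq|E(g\rho)-E(\rho)|\qquad(\rho\in\cB).
\ee

For small real $t\neq0$, let $\cO_t$ be the orbit consisting of the states $\tau+t(\phi-\tau)$ with $\phi$ pure. An orbit with eigenvalue multiplicities $n_i$ is a manifold of dimension $n^2-\sum_in_i^2$. This equals $2(n-1)$ only for the multiplicities $(1,n-1)$. Let $t=\varepsilon_k$ with $k$ large. By \eqref{eq:orbits} and invariance of dimension, $g(\cO_t)=\cO_{-t'}$ for some real $t'$. We have $t'>0$, because $g_t$ is close to $-\id$ and $\tr(\phi-\tau)^3>0$ for $n\geq3$. So there is a bijection $\phi\mapsto\phi'$ of the pure states with
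$$
g(\tau+t(\phi-\tau))=\tau-t'(\phi'-\tau),
$$
and \eqref{eq:sign} gives $t\tr\phi B\geq t'\tr\phi'B$.

Let $b_-<0<b_+$ be the extreme eigenvalues of $B$. Choosing $\phi$ with $\tr\phi B=b_-$ gives $tb_-\geq t'b_-$. Choosing $\phi'$ with $\tr\phi'B=b_+$ gives $tb_+\geq t'b_+$. Hence $t=t'$.

Now choose $\phi$ minimizing $\cE(\phi)$ among the pure states with $\tr\phi B=b_-$. Then $\tr\phi'B=b_-$ as well, and so $\cE(\phi')\geq\cE(\phi)>0$. For $\rho=\tau+t(\phi-\tau)$ the left side of \eqref{eq:sign} vanishes, and hence $E(g\rho)=E(\rho)$. On the other hand, \eqref{eq:self} gives
$$
E(\rho)=\frac{nt^2\,\cE(\phi)}{w(t)^2},\qquad E(g\rho)=\frac{nt^2\,\cE(\phi')}{w(-t)^2},\qquad w(t)=\sqrt{1+(n-1)t}+\sqrt{1-t}.
$$
Since $w'(0)=(n-2)/2>0$, we get $E(g\rho)>E(\rho)$ for large $k$. This contradiction shows that $\theta=1$.

\smallskip
\noindent\emph{Step 5: $g$ is the identity near $\tau$.}
The argument follows the principle, going back to Newman \cite{Newman}, that a nontrivial group cannot act with uniformly small orbits. Here convexity gives a direct proof.

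For $\omega\in\tS$, let $p_\omega(X)$ be the one-sided derivative of $d^2(\cdot,\omega)$ at $\tau$ in the direction $X\in\cV$. The derivative of $E$ vanishes at $\tau$, so $p_\omega$ is also the one-sided derivative of the convex function $D^2(\cdot,\omega)$, for any representative of $\omega$. We know that $g(\tau+\varepsilon_kX)=\tau+\varepsilon_kX+o(\varepsilon_k)$. The isometry property and the Lipschitz bound of Lemma \ref{lem:convex} therefore give $p_{g\omega}=p_\omega$. Consequently $p_{g^m\omega}=p_\omega$ for all $m\in\Z$.

Let $L$ be a blow-up of any sequence of powers $g^{m_k}$, along any scales $\eta_k\downarrow0$. For $Y\in\cV$ put $\omega_k=\tau+\eta_kY$ and $\omega_k'=g^{m_k}\omega_k$. By convexity,
$$
\frac{D^2(\tau,\omega_k')-D^2(\tau-\eta_kY,\omega_k')}{\eta_k}\leq p_{\omega_k'}(Y)=p_{\omega_k}(Y)\leq\frac{D^2(\tau+\eta_kY,\omega_k)-D^2(\tau,\omega_k)}{\eta_k}.
$$
In the limit, $N(LY)-N(Y+LY)\leq-N(Y)$, that is, $N(Y+LY)\geq2N(Y)$. So $(\id+L)/2$ preserves $N$, and its determinant has modulus $1$. As $L$ is orthogonal, this forces $L=\id$. All such blow-ups being the identity, we conclude that
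\be\label{eq:small}
\sup_{m\in\Z}\norm{g^m\omega-\omega}=o(\norm{\omega-\tau})\qquad(\omega\to\tau).
\ee

Suppose that there are $\rho_k\to\tau$ with $g\rho_k\neq\rho_k$. Write $g\rho_k=\rho_k+s_kZ_k$ with $s_k>0$ and $\norm{Z_k}=1$, and put $t_k=\norm{\rho_k-\tau}$. By \eqref{eq:small}, $s_k=o(t_k)$. Define
$$
\omega_k=\rho_k+t_kZ_k,\qquad u_k=\sup_{m\in\Z}d^2(\cdot,g^m\omega_k).
$$
The function $u_k$ is $g$-invariant, so $u_k(\rho_k)=u_k(\rho_k+s_kZ_k)$. By \eqref{eq:convex} and \eqref{eq:norm},
$$
u_k(\omega_k)\geq u_k(\rho_k)-ct_k^2\geq d^2(\rho_k,\omega_k)-ct_k^2=t_kN(Z_k)+o(t_k).
$$
But \eqref{eq:small} and the Lipschitz bound give $u_k(\omega_k)=o(t_k)$. This is impossible, since $N(Z_k)$ is bounded away from $0$. So $g$ fixes a neighbourhood of $\tau$ pointwise.

\smallskip
\noindent\emph{Step 6: $g$ is the identity everywhere.}
Let $\Delta$ be the set of probability vectors with $\lambda_1>\dots>\lambda_n>0$. It is open and convex in the hyperplane $\sum_i\lambda_i=1$. Let $\Omega$ be the interior, in this hyperplane, of the set of $\lambda\in\Delta$ such that $g$ fixes $\lambda\cdot\bP$ for all $\bP\in\cF$. By Step 5, $\Omega\neq\emptyset$. If $\Omega=\Delta$, then $g$ fixes a dense subset of $\tS$ and we are done.

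Otherwise $\Omega$ has a boundary point in $\Delta$. Take a point of $\Omega$ close to it, and the largest open Euclidean ball in $\Omega$ centred there. This ball has a point $\lambda^0\in\Delta\setminus\Omega$ on its boundary. Let $\nu$ be its inner normal at $\lambda^0$. By continuity, $g$ fixes every state with spectrum $\lambda^0$.

Since $\lambda^0\notin\Omega$, there are $\rho_k\to\rho=\lambda^0\cdot\bP$ with $g\rho_k\neq\rho_k$. We have $g\rho_k\to\rho$, and we may assume that the unit vectors $(g\rho_k-\rho_k)/\norm{g\rho_k-\rho_k}$ converge to some $Z\in\cV$. If $\omega$ is any fixed point of $g$, then $d^2(\rho_k,\omega)=d^2(g\rho_k,\omega)$. Passing to the limit in \eqref{eq:convex}, we obtain
\be\label{eq:crit}
d^2(\rho+tZ,\omega)\geq d^2(\rho,\omega)-ct^2\qquad(|t|\leq t_0,\ g\omega=\omega),
\ee
where $c$ and $t_0>0$ do not depend on $\omega$. As $\rho$ has simple spectrum, we can write $Z=z\cdot\bP+i[H,\rho]$ with $z\in\R^n$, $\sum_iz_i=0$, and $H$ self-adjoint. We contradict \eqref{eq:crit} in two cases.

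Suppose first that $z\neq0$. Replacing $Z$ by $-Z$ if necessary, we may assume that $\inner{z}{\nu}\geq0$. Let $y\in\R^n$ satisfy $\sum_iy_i=0$ and $\inner{y}{\nu}>0$. For small $t>0$, the state $\omega_t=(\lambda^0+ty)\cdot\bP$ is fixed by $g$. By \eqref{eq:lower}, $d^2(\rho,\omega_t)\geq c^{-1}t\norm{y}$. On the other hand,
$$
\rho+tZ=e^{itH}\omega_te^{-itH}+t(z-y)\cdot\bP+O(t^2).
$$
So \eqref{eq:ell} and the Lipschitz bound give $d^2(\rho+tZ,\omega_t)\leq ct\norm{z-y}+O(t^2)$. Here $c$ does not depend on $y$. Letting $t\downarrow0$ in \eqref{eq:crit} yields $\norm{y}\leq c^2\norm{z-y}$. This fails for $y$ close to $z$.

Suppose now that $z=0$. The states $\rho^{(s)}=e^{isH}\rho e^{-isH}$ are fixed by $g$, and $\rho+tZ=\rho^{(t)}+O(t^2)$. Put $a=m_{\lambda^0}(i[H,\bP])$, which is positive because $Z\neq0$. Take $\omega=\rho^{(s)}$ and $t=\kappa s$ with a fixed $\kappa\in(0,1)$. By Lemma \ref{lem:riem} and the Lipschitz bound, as $s\to0$,
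$$
d^2(\rho,\omega)=as^2+o(s^2),\qquad d^2(\rho+tZ,\omega)\leq a(1-\kappa)^2s^2+c'\kappa^2s^2+o(s^2),
$$
where $c'$ does not depend on $\kappa$. Then \eqref{eq:crit} gives $a\leq a(1-\kappa)^2+(c+c')\kappa^2$. This fails for small $\kappa$.

Hence $\Omega=\Delta$, and the proof is complete.
\end{proof}

\section{Non-injective and non-surjective isometries}

By Theorem \ref{thm:main}, the only freedom beyond $\cW_\cA$ consists in replacing singular states by twins, independently of one another. We now say which states are twins. For $\rho\in\cS$, let $\cN_\rho$ be the $*$-algebra generated by $P_\rho$ and the operators $\rho^{it}A_j\rho^{-it}$, where $t\in\R$ and $1\leq j\leq K$. At $t=0$ these operators are the compressions $P_\rho A_jP_\rho$.

\begin{theorem}\label{thm:twins}
Let $\cA$ be any family of observables. Then $\rho\sim\omega$ if and only if there is a $*$-isomorphism $\pi:\cN_\rho\to\cN_\omega$ such that
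$$
\pi(\rho^{it}A_j\rho^{-it})=\omega^{it}A_j\omega^{-it},\qquad\tr\omega\pi(X)=\tr\rho X
$$
for all $j$, all $t\in\R$ and all $X\in\cN_\rho$. In particular, two pure states are twins if and only if they give the same expectation to every $A_j$.
\end{theorem}

\begin{proof}
Let $\rho\sim\omega$ and let $\Gamma$ be optimal. By \eqref{eq:twin}, $\cG_\Gamma$ contains the pairs $(P_\rho A_jP_\rho,P_\omega A_jP_\omega)$. By Lemma \ref{lem:algebra}, it contains the unital $*$-algebra generated by the pairs $(\rho^{it}A_j\rho^{-it},\omega^{it}A_j\omega^{-it})$. Each coordinate of an element of $\cG_\Gamma$ determines the other, so this subalgebra is the graph of the required $\pi$.

Conversely, let $\pi$ be given. The algebra $\cN_\rho$ is invariant under $X\mapsto\rho^{it}X\rho^{-it}$. By Takesaki's theorem \cite{Takesaki}, this invariance yields a unital completely positive projection $F$ of $P_\rho\cL(\cH)P_\rho$ onto $\cN_\rho$ with $\tr\rho F(X)=\tr\rho X$. The map
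$$
\Gamma(X)=\omega^{1/4}\,\pi\big(F(\rho^{-1/4}X\rho^{-1/4})\big)\,\omega^{1/4}
$$
belongs to $\cT(\rho,\omega)$ and satisfies $\Gamma x_j=y_j$. So $d^2(\rho,\omega)\leq\sum_j(\norm{x_j}^2-\norm{y_j}^2)$ by \eqref{eq:form}. Using $\pi^{-1}$ gives the same bound with the opposite sign, and hence $d(\rho,\omega)=0$.

For a pure state $\psi$ we have $\cN_\psi=\C\psi$ and $\psi^{it}A_j\psi^{-it}=(\tr\psi A_j)\psi$, which gives the last claim.
\end{proof}

\begin{corollary}\label{cor:span}
If the $A_j$ span $\cV$, then the $D$-isometries and the $d$-isometries are both exactly the elements of $\cW_\cA$.
\end{corollary}

\begin{proof}
The family is irreducible, and twins are equal by \eqref{eq:twin}.
\end{proof}

When the $A_j$ form an orthonormal basis of $\cV$, Lemma \ref{lem:wigner} shows that $\cW_\cA$ contains every Wigner symmetry. For $D$ we recover the Wigner-type theorems of \cite{GPTV,BSV,Bunth}. For $d$ we obtain \cite[Theorem 1]{SV} in every dimension, and without its hypothesis that pure states go to pure states.

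\begin{corollary}\label{cor:sharp}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\cA$ is irreducible.
\item[(ii)] Every $d$-isometry agrees with a Wigner symmetry on $\cS^\circ$.
\item[(iii)] Every $D$-isometry is injective on $\cS^\circ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. If $\cA$ is reducible, take a non-scalar unitary $U$ commuting with every $A_j$, and a faithful state $\rho$ with $U\rho U^*\neq\rho$. These two states are twins by \eqref{eq:ell}, and they have the same value of $E$. So the map that sends $\rho$ to $U\rho U^*$ and fixes all other states is a $D$-isometry violating (iii).
\end{proof}

As an example, let $\cA=(J_1,J_2,J_3)$ be the spin operators of the irreducible representation of spin $s\geq1$. Then $Q$ is scalar, so $D$ and $d$ have the same isometries. Rotations and time reversal realize every $O\in\bO(3)$ in Lemma \ref{lem:wigner}. A Wigner symmetry fixing all the $J_k$ is unitary, because $[J_1,J_2]=iJ_3$, and hence trivial. Thus $\cW_\cA\cong\bO(3)$, and this group accounts for all isometries on the faithful states. The pure states given by the vectors $(|s\rangle+e^{i\vartheta}|{-s}\rangle)/\sqrt2$ all have zero spin expectations. So any self-map of this circle of states, extended by the identity, is an isometry.

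\section{The clock and shift case and other qubit costs}

Let $n=2$. We identify a state $\rho$ with its Bloch vector $\bb_\rho=(\tr\rho\sigma_k)_{k=1}^3$, and the group of Wigner symmetries with $\bO(3)$. Write $A_j=\ba_j\cdot(\sigma_1,\sigma_2,\sigma_3)$ with $\ba_j\in\R^3$, and put $\Lambda=\sum_j\ba_j\ba_j^T$.

\begin{theorem}\label{thm:qubit}
For every qubit cost, $D$ and $d$ have the same isometries.
\begin{enumerate}
\item[(a)] If $\Lambda$ has rank $3$, they are the maps $O\in\bO(3)$ with $O\Lambda=\Lambda O$.
\item[(b)] If $\Lambda$ has rank $2$, let $R$ be the reflection in the range of $\Lambda$. The isometries are the maps $O\circ\xi$, where $O\in\bO(3)$ commutes with $\Lambda$, and $\xi$ is any map that fixes all non-pure states and satisfies $\xi(\psi)\in\{\psi,R\psi\}$ for all pure states $\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Lambda$ has rank at least $2$. Then $\cA$ is irreducible, and $Q=(\tr\Lambda)I$, so the conditions in parts (a) and (b) of Theorem \ref{thm:main} coincide. By Lemma \ref{lem:wigner}, $\cW_\cA$ consists of the $O$ with $O\Lambda O^T=\Lambda$. Non-pure qubit states are faithful and have no other twins. By Theorem \ref{thm:twins}, pure states $\psi,\phi$ are twins if and only if $\Lambda\bb_\psi=\Lambda\bb_\phi$. This means $\phi=\psi$ in rank $3$, and $\phi\in\{\psi,R\psi\}$ in rank $2$. Both (a) and (b) follow.

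It remains to prove the first sentence in ranks $0$ and $1$. Rank $0$ is trivial. In rank $1$ we may rotate and rescale so that $\cA=(\sigma_3)$. Put $\psi_\pm=(I\pm\sigma_3)/2$. The product coupling gives
$$
d^2(\rho,\omega)\leq2-2(\tr\rho\sigma_3)(\tr\omega\sigma_3),
$$
so $d^2(\rho,\omega)=4$ holds exactly when $\{\rho,\omega\}=\{\psi_+,\psi_-\}$. Hence a $d$-isometry permutes $\psi_+$ and $\psi_-$. By \eqref{eq:pure}, $d^2(\psi_+,\rho)+d^2(\psi_-,\rho)=4-E(\rho)$. So a $d$-isometry preserves $E$, and is a $D$-isometry.
\end{proof}

In rank $1$ the $D$-isometries are listed in \cite[Theorem 2]{SV}, so the isometries of $D$ and $d$ are now known for every qubit cost. This answers both questions in the final remarks of \cite{SV}.

For the clock and shift cost, $\cA=(\sigma_1,\sigma_3)$ and $\Lambda=\mathrm{diag}(1,0,1)$. The orthogonal maps commuting with $\Lambda$ form the group $\bO(2)\times\Z_2$, and $R$ is the complex conjugation $\rho\mapsto\overline\rho$. By Theorem \ref{thm:qubit}(b), every isometry is an element of this group composed with a map that conjugates an arbitrary set of pure states and fixes all other states. The isometry semigroup therefore equals the lower bound in \cite[Theorem 2]{GPTV}, as conjectured in \cite[Section 5]{GPTV}.

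\end{document}
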